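\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exe}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\lam}{\lambda}

\title{A short proof of the phase transition in $k$-percolation\\
on sub-Poisson point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B{\l}aszczyszyn and Yogeshwaran proved that if the void probabilities and
factorial moment measures of a stationary point process are bounded by the
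Poisson ones, then the region covered by at least $k$ balls of its Boolean
model has a non-trivial critical radius for percolation. We give a
self-contained proof of about one page. The pigeonhole principle replaces
the comparison of Laplace functionals, and a geometric series, in a
construction borrowed from Lipschitz percolation, replaces the Peierls
argument. In dimension $d\ge2$ and at intensity $\lam$, the critical radius
lies between $\frac16\lam^{-1/d}$ and $\sqrt d\,(8k/\lam)^{1/d}$. The upper
bound has the best possible order in $k$.
\end{abstract}

\noindent{\small\emph{AMS subject classifications:} 60G55, 60K35, 60D05.\\
\emph{Keywords:} sub-Poisson point process, Boolean model, $k$-coverage,
phase transition, Lipschitz percolation.}

\section{Introduction}
\label{sec:intro}

Continuum percolation goes back to Gilbert~\cite{Gilbert}, and its classical
theory~\cite{MR} rests on the independence properties of the Poisson point
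process. B{\l}aszczyszyn and Yogeshwaran~\cite{BY} showed that independence
is not needed for a phase transition to exist: two one-sided comparisons
with the Poisson process are enough. Their theorem covers, among others,
determinantal processes and many perturbed lattices. The purpose of this
note is to derive it from the two comparisons by direct counting.

\subsection{$k$-percolation}

A subset of $\R^d$ \emph{percolates} if one of its connected components is
unbounded. We write $B_r(y)$ for the closed ball of radius $r$ about $y$.
Throughout, $d\ge2$. This is implicit in~\cite{BY} and is necessary, since a
Poisson process on the line has arbitrarily long gaps.

\begin{defn}[$k$-percolation]
For a point process $\Phi$ on $\R^d$, an integer $k\ge1$ and $r\ge0$, put
\[
C_k(\Phi,r):=\{y\in\R^d:\Phi(B_r(y))\ge k\},\qquad
r_c^k(\Phi):=\inf\{r:\sP(C_k(\Phi,r)\text{ percolates})>0\}.
\]
\end{defn}

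Thus $C_1(\Phi,r)$ is the Boolean model. The set $C_k(\Phi,r)$ grows with
$r$ and shrinks with $k$, so $r_c^1(\Phi)\le r_c^k(\Phi)$.

\subsection{Sub-Poisson bounds and the idea of the proof}

Let $|B|$ denote the volume of $B$. Given $\lam>0$, we consider the
conditions
\begin{align}
\sP(\Phi(B)=0)&\le e^{-\lam|B|}
  &&\text{for all bounded Borel }B,\tag{$\nu$}\label{nu}\\
\sE\prod_{i=1}^n\Phi(B_i)&\le\prod_{i=1}^n\lam|B_i|
  &&\text{for all $n$ and all disjoint bounded Borel }B_1,\dots,B_n.
  \tag{$\alpha$}\label{al}
\end{align}

\begin{defn}[\cite{BY}]
A stationary point process of intensity $\lam$ is \emph{$\nu$-weakly
sub-Poisson} if it satisfies~\eqref{nu}, \emph{$\alpha$-weakly sub-Poisson}
if it satisfies~\eqref{al}, and \emph{weakly sub-Poisson} if it satisfies
both.
\end{defn}

Condition~\eqref{al} rules out long paths of small occupied cubes, and hence
percolation for small $r$. The substance of the theorem is percolation for
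large $r$, where there are two obstacles. First, \eqref{nu} concerns sets
with no points, whereas we must control cubes with fewer than $k$ points.
But such a cube is half empty, and there are few choices for the empty half.
Second, we need an unbounded path avoiding these cubes. To find one, we
start with a tent-shaped curve, and whenever it meets a bad cube we raise it
by pitching another tent over that cube. The final curve is connected
because it is a maximum of $1$-Lipschitz functions.

\subsection{Results}

The following is \cite[Corollary~1.3]{BY} with explicit constants. It is
immediate from Theorem~\ref{thm:main}, which contains the main theorem
\cite[Theorem~3.7]{BY}.

\begin{cor}
\label{cor:main}
If $\Phi$ is a stationary, weakly sub-Poisson point process of intensity
$\lam>0$, then for every $k\ge1$
\[
0<\tfrac16\,\lam^{-1/d}\le r_c^1(\Phi)\le r_c^k(\Phi)
\le\sqrt d\,(8k/\lam)^{1/d}<\infty .
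\]
\end{cor}

\paragraph{Further results.}
The proof uses neither stationarity nor simplicity of $\Phi$. For $k=1$ it
also yields the bound of \cite[Theorem~3.10]{BY}, with $\log6$ in place of
$\log(3^d-2)$. An example shows that the order $k^{1/d}$ cannot be improved.

\subsection{Paper organization}

Section~\ref{sec:notation} fixes the notation. The whole proof is in
Section~\ref{sec:main}, and it relies on no result from the literature.
Section~\ref{sec:ex} contains the example.

\subsection{Related work}

The proof in~\cite{BY} first compares exponential moments of shot-noise
fields with their Poisson counterparts. One comparison comes from an
expansion in moment measures. The other requires showing that independent
thinning preserves the order of void probabilities, by a limit along a null
array of partitions, followed by an extension from simple functions.
Chernoff bounds then feed into a path count for small $r$, and into a
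Peierls argument (duality and an enumeration of contours) for large $r$. The
survey~\cite{BYsurvey} takes the same route, and we know of no other proof
in this generality. Of these steps, we keep only the path count.

That count is classical, and our lower bound is not new: a count based on
factorial moment measures already appears in \cite[Section~6]{BYcomp}.
Working with cubes and using~\eqref{nu} directly is how~\cite{BY} treats the
case $k=1$. Lemma~\ref{lem:pigeon} is what allows this for every $k$.

Lemma~\ref{lem:tent} is an adaptation of the Lipschitz percolation theorem
of Dirr, Dondl, Grimmett, Holroyd and Scheutzow~\cite{DDGHS}; see also
Grimmett and Holroyd~\cite{GH}. The idea of reading off an open surface from
the top of a reachable set is theirs. Pyramids over closed sites and an
exponential weight on heights occur in the branching random walk argument
sketched in \cite[Section~6]{DDGHS}, and a variant of the theorem is applied
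to boxes of a Poisson process in~\cite{DST}. These papers treat independent
sites. Our version assumes only an upper bound on joint probabilities.
Because we do not need a stationary surface, it can be grown from a single
site, which reduces the estimate to one line.

\section{Notions and notation}
\label{sec:notation}

A point process is a random, locally finite counting measure on $\R^d$.
Multiple points, if any, are counted with multiplicity. We write $\#A$ for
the cardinality of a set $A$. Given a side length $s>0$, we partition $\R^d$
into the cubes
\[
Q_z:=s\bigl(z+[0,1)^d\bigr),\qquad z\in\Z^d .
\]
Two distinct sites $z,z'$ are \emph{adjacent} if $\|z-z'\|_\infty=1$, that
is, if the closures of $Q_z$ and $Q_{z'}$ meet. We identify $\Z^2$ with
$\Z^2\times\{0\}^{d-2}\subset\Z^d$, and say that $(x,h)\in\Z^2$ lies in
\emph{column} $x$ at \emph{height} $h$.

\section{Non-trivial phase transition}
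\label{sec:main}

\subsection{A bound on cubes with few points}

\begin{lem}
\label{lem:pigeon}
If $\Phi$ satisfies~\eqref{nu}, then for every finite $A\subset\Z^d$
\[
\sP\bigl(\Phi(Q_z)<k\text{ for all }z\in A\bigr)
\le\bigl(4^k e^{-\lam s^d/2}\bigr)^{\#A}.
\]
\end{lem}

\begin{proof}
Cut each cube into $2k$ disjoint slabs of equal volume. A cube with fewer
than $k$ points has at least $k$ empty slabs. There are at most
$(2^{2k})^{\#A}$ ways to select $k$ slabs in each $Q_z$, $z\in A$. The union
of the selected slabs has volume $\#A\cdot s^d/2$, so by~\eqref{nu} it is
empty with probability at most $e^{-\lam\,\#A\,s^d/2}$. Sum over the
selections.
\end{proof}

\subsection{An auxiliary discrete model}

\begin{lem}
\label{lem:tent}
Let $0<q<1/6$, and let $S$ be a random subset of $\Z^2$ such that
$\sP(A\subset S)\le q^{\#A}$ for every finite $A$. Then almost surely there
is a function $F:\Z\to\Z$ with
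\[
(x,F(x))\notin S\quad\text{and}\quad|F(x+1)-F(x)|\le1
\qquad\text{for all }x\in\Z.
\]
\end{lem}

\begin{proof}
The \emph{tent} over $u=(x,h)$ is $T(u):=\{(x+j,\,h+1-|j|):j\in\Z\}$. A
\emph{chain} is a sequence $u_0=(0,0),u_1,\dots,u_n$, $n\ge1$, such that
$u_i\in T(u_{i-1})$ for $1\le i\le n$ and $u_1,\dots,u_{n-1}\in S$. Let $R$
be the set of endpoints of chains. Then $R$ is the union of $T(u_0)$ and the
tents $T(u)$, $u\in R\cap S$.

In a shortest chain to a given site, $u_1,\dots,u_{n-1}$ are distinct, since
a loop could be cut out. A sequence from $u_0$ with $u_i\in T(u_{i-1})$ is
determined by its horizontal steps $j_1,\dots,j_n$, and it ends at height
$\sum_i(1-|j_i|)$. If its sites $u_1,\dots,u_{n-1}$ are distinct, it is a
chain with probability at most $q^{n-1}$. Therefore
\[
\sE\sum_{(x,h)\in R}2^h
\le\sum_{n\ge1}q^{n-1}\Bigl(\sum_{j\in\Z}2^{1-|j|}\Bigr)^{n}
=\sum_{n\ge1}q^{n-1}6^n<\infty .
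\]
So almost surely the heights in $R$ are bounded above. As $R\supset T(u_0)$
meets every column, we may define $F(x):=\max\{h:(x,h)\in R\}$. The site
$(x,F(x))$ lies on a tent contained in $R$, whence $F(x\pm1)\ge F(x)-1$. It
is not in $S$, for otherwise its own tent would put $(x,F(x)+1)$ in $R$.
\end{proof}

\subsection{$k$-percolation in the Boolean model}

\begin{thm}
\label{thm:main}
Let $\Phi$ be a point process on $\R^d$, $d\ge2$, and let $k\ge1$ and
$\lam>0$. Put
\[
c(\lam):=\tfrac16\,\lam^{-1/d},\qquad
c(\lam,k):=\sqrt d\,(8k/\lam)^{1/d}.
\]
\begin{enumerate}
\item If $\Phi$ satisfies~\eqref{al} and $0<r<c(\lam)$, then almost surely
$C_1(\Phi,r)$ does not percolate. Hence $r_c^1(\Phi)\ge c(\lam)>0$.
\item If $\Phi$ satisfies~\eqref{nu} and $r\ge c(\lam,k)$, then almost
surely $C_k(\Phi,r)$ percolates. Hence $r_c^k(\Phi)\le c(\lam,k)<\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
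For the first statement take $s=2r$, and call $z$ occupied if
$\Phi(Q_z)\ge1$. If two balls of the Boolean model meet, their centres lie
in equal or adjacent cubes. As $\Phi$ is locally finite, percolation of
$C_1(\Phi,r)$ thus forces an infinite connected set of occupied sites. Some
site is then the start of self-avoiding occupied paths of every length. Now
at most $3^{dn}$ self-avoiding paths $z_1,\dots,z_n$ start at a given site,
and by~\eqref{al} each is occupied with probability at most
$\sE\prod_i\Phi(Q_{z_i})\le(\lam s^d)^n$. Since
$3^d\lam s^d=\lam(6r)^d<1$, the probability that one of them is occupied
tends to $0$ as $n\to\infty$. There are countably many starting sites, so
percolation has probability $0$.

For the second statement take $s=(8k/\lam)^{1/d}$ and
$S=\{z\in\Z^2:\Phi(Q_z)<k\}$. By Lemma~\ref{lem:pigeon}, the hypothesis of
Lemma~\ref{lem:tent} holds with $q=(4e^{-4})^k<1/6$. Let $F$ be the
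resulting function, and let $K_x$ be the closure of $Q_{(x,F(x))}$. Each
$K_x$ contains at least $k$ points of $\Phi$ and has diameter
$s\sqrt d\le r$, so $K_x\subset C_k(\Phi,r)$. Each $K_x$ meets $K_{x+1}$,
because $|F(x+1)-F(x)|\le1$. Thus $\bigcup_{x\in\Z}K_x$ is an unbounded
connected subset of $C_k(\Phi,r)$.
\end{proof}

\begin{rem}
Nothing requires $\lam$ to be the intensity of $\Phi$, and the two
statements may be applied with different values of $\lam$. The theorem
therefore also contains the extension in \cite[Remark~3.9]{BY}.
\end{rem}

When $k=1$, Lemma~\ref{lem:pigeon} can be skipped.

\begin{prop}
If $\Phi$ satisfies~\eqref{nu}, then
$r_c^1(\Phi)\le\sqrt d\,\bigl((\log6)/\lam\bigr)^{1/d}$.
\end{prop}

\begin{proof}
Take any $s$ with $\lam s^d>\log6$. By~\eqref{nu}, the set
$S=\{z\in\Z^2:\Phi(Q_z)=0\}$ satisfies the hypothesis of
Lemma~\ref{lem:tent} with $q=e^{-\lam s^d}<1/6$. As above,
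$C_1(\Phi,s\sqrt d)$ percolates almost surely.
\end{proof}

\section{A sub-Poisson point process with critical radius of order
\texorpdfstring{$k^{1/d}$}{k\^{}(1/d)}}
\label{sec:ex}

The simple perturbed lattice, a standard sub-Poisson example~\cite{BYcomp},
shows that no admissible constant $c(\lam,k)$ has smaller order in $k$.

\begin{exe}
\label{ex:lattice}
Let $s=\lam^{-1/d}$ and let $U$ be uniform in $Q_0$. Given $U$, form $\Phi$
by placing one uniform point in each cell $U+Q_z$, independently for
different $z$.
\end{exe}

\begin{prop}
The process of Example~\ref{ex:lattice} is simple, stationary and weakly
sub-Poisson with intensity $\lam$, and
$r_c^k(\Phi)\ge(\frac12k^{1/d}-1)\lam^{-1/d}$ for all $k$.
\end{prop}

\begin{proof}
Simplicity, stationarity and the value of the intensity are clear. Given
$U$, the point of cell $z$ falls in $B$ with probability
$p_z(B)=\lam|B\cap(U+Q_z)|$, and $\sum_zp_z(B)=\lam|B|$. The conditional
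void probability is $\prod_z(1-p_z(B))\le e^{-\lam|B|}$. For disjoint $B_i$,
the conditional mean of $\prod_i\Phi(B_i)$ is the sum of
$\prod_ip_{z_i}(B_i)$ over distinct $z_1,\dots,z_n$, which is at most
$\prod_i\lam|B_i|$. Averaging over $U$ gives \eqref{nu} and~\eqref{al}.
Finally, a ball of radius $r$ meets at most $(2r/s+2)^d$ cells, so
$C_k(\Phi,r)$ is empty when $r<(\frac12k^{1/d}-1)s$.
\end{proof}

\section{Concluding remarks}

The argument uses~\eqref{al} only for cubes of one grid, and~\eqref{nu} only
for finite unions of slabs. We have not tried to optimize the numerical
constants. The Laplace functional inequalities of~\cite{BY} are unnecessary
for $k$-percolation, but they remain of independent interest and are used
there for SINR graphs. We have not revisited that application, nor the Cox
process with zero critical radius constructed in the same paper.

\end{document}
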